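\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\logit}{logit}

\title{Consensus without Memory:\\ Fast Convergence of the Minority Dynamics\\ and the Phase Transition for Bit Dissemination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bit-dissemination problem, $n$ agents must adopt the opinion of one unidentified source, starting from an arbitrary configuration. Each day, every agent sees $k$ random opinions and remembers nothing but its own. The least $k$ that permits convergence in polylogarithmic time was known to be unbounded and at most $O(\sqrt{n\log n})$. We show that it equals $\log_{5/4}n+O((\log\log n)^2)$. Every protocol needs $\Omega(n(4/5)^k/k^3)$ days, and the threshold is attained by the \emph{minority dynamics}, in which an agent adopts the rarer opinion in its sample. For the minority dynamics without a source, we locate the onset of fast consensus up to a bounded number of samples, at $k=\log_{5/4}\big(n/((\log n)^{1/5}\log\log n)\big)+O(1)$.
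\end{abstract}

\section{Introduction}

A basic question in distributed computing is how little agents need to see and remember in order to spread information. The \emph{self-stabilizing bit-dissemination problem} \cite{BKN} makes this question precise. One agent, the source, holds the correct binary opinion and never changes it. The others start with arbitrary opinions, cannot recognize the source, and must all come to agree with it. We consider passive communication, where an agent sees only the opinions of a few randomly chosen agents. This setting is motivated by animal groups, whose members watch one another but send no messages \cite{KV,BCKPTV}.

Rules of majority type produce agreement quickly; see \cite{BCN} for a survey and \cite{GS} for recent progress on random graphs. They cannot disseminate a bit, because a wrong consensus is as stable as a correct one. Earlier work on overcoming this difficulty falls into two classes.

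\begin{enumerate}[(a)]
\item \emph{Protocols with memory}. Korman and Vacus \cite{KV} let each agent compare its current sample with the previous one. Their protocol takes polylogarithmic time, using $O(\log n)$ samples per day and $O(\log\log n)$ bits of memory.

\item \emph{Memoryless protocols}. If agents update one at a time, then $\Omega(n^2)$ updates are necessary \cite{BCKPTV}. For simultaneous updates, Becchetti, Clementi, Pasquale, Trevisan, Vacus and Ziccardi \cite{BCPTVZ} proved that the minority dynamics solves both consensus and bit dissemination in $O(\log^2n)$ days with high probability, provided that the sample size satisfies $C\sqrt{n\log n}\le k\le n/2$. In the other direction, D'Archivio and Vacus \cite{DV} proved that every protocol with constant $k$ needs $n^{1-\varepsilon}$ days, for any $\varepsilon>0$.
\end{enumerate}

Finding the least sample size of an efficient memoryless protocol is posed as an open problem in \cite{DV}. To our knowledge, the bounds in (b) are the best previously available. In this paper we solve the problem, including the leading constant.

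Our analysis has parallels with the approach of Wang, Wei and Zhang \cite{WWZ} to majority dynamics on resampled block models. When all connections are redrawn daily, they study the number of $+$ opinions as a one-dimensional chain driven by exponentially small binomial tails. They also locate a phase transition by balancing two competing tails, with their polynomial prefactors, and then applying a criterion for unanimity on the next day. In our setting the two tails are the chance that a sample misses the rarer opinion and the chance that it mistakes the rarer opinion for the commoner one. The new difficulty is that our chain follows a chaotic map, and it must find the short interval on which the two tails balance.

\subsection{Models}

There are $n\ge2$ agents with opinions in $\{+,-\}$. Let $X_t$ be the number of agents holding $+$ on day $t$.

\begin{definition}[Memoryless protocols]
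A \emph{protocol with sample size $k$} is a pair of functions $g_+,g_-:\{0,\dots,k\}\to[0,1]$, which may depend on $n$. Each day, every agent samples $k$ agents uniformly with replacement. An agent with opinion $\pm$ that sees $j$ opinions $+$ adopts $+$ with probability $g_\pm(j)$, and adopts $-$ otherwise. All updates are simultaneous and independent.
\end{definition}

\begin{definition}[Minority dynamics]
In the \emph{minority dynamics}, an agent whose sample is unanimous adopts the opinion it sees. Any other agent adopts the opinion that is rarer in its sample, breaking ties by a fair coin.
\end{definition}

\begin{definition}[Consensus and bit dissemination]
We consider two problems.
\begin{enumerate}[(i)]
\item (\emph{Consensus}). All agents follow the protocol, and $T_{\rm con}$ is the first day with $X_t\in\{0,n\}$.
\item (\emph{Bit dissemination}). One agent, the source, never updates, and $T_{\rm dis}$ is the first day from which all agents hold its opinion forever.
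\end{enumerate}
The \emph{dissemination time} of a protocol is the maximum of $\E[T_{\rm dis}]$ over both opinions of the source and all initial configurations. Let $\cT(n,k)$ be its infimum over protocols with sample size $k$.
\end{definition}

Since an agent may discard some of its samples at random, $\cT(n,k)$ is nonincreasing in $k$.

\subsection{Main Results}

\begin{remark}\label{rmk:heur}
The constant $5/4$ can be predicted as follows. Suppose that a fraction $x<1/2$ of the agents hold $+$. Under the minority rule, an agent adopts $+$ unless its sample contains no $+$ or at least $k/2$ of them. These events have probabilities $(1-x)^k$ and roughly $(4x(1-x))^{k/2}$. They balance at $x=1/5$, where both equal $(4/5)^k$. Thus a jump to unanimity becomes possible when $n(4/5)^k\approx1$.
\end{remark}

Our first result shows that no protocol can do better than this prediction.

\begin{theorem}\label{thm:lower}
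Let $n\ge2$ and $k\ge1$. Suppose that a protocol with sample size $k$ satisfies $\P(T_{\rm dis}\le t)\ge1/2$ for both opinions of the source and every initial configuration. Then
\[
t\ge\frac{n\,(4/5)^k}{200\,(k+2)^3}.
\]
\end{theorem}

For constant $k$, this improves the bound $n^{1-\varepsilon}$ of \cite{DV} to $\Omega(n)$. It gives $n^{1-o(1)}$ whenever $k=o(\log n)$.

The minority dynamics is governed by the parameter
\begin{equation}\label{eq:mu}
\mu=\mu(n,k):=n\,(4/5)^k\,k^{-1/5}.
\end{equation}
For a fixed constant $A\ge1$, we will use the assumption
\begin{equation}\label{eq:H}
k\le A\log n\qquad\text{and}\qquad\mu\le A\log\log n.
\end{equation}

\begin{theorem}\label{thm:con}
Consider the minority dynamics without a source.
\begin{enumerate}[(i)]
\item There is $L=L(A)$ such that, if \eqref{eq:H} holds and $n$ is sufficiently large, then $\E[T_{\rm con}]\le(\log n)^L$ for every initial configuration.
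\item There are absolute constants $c,k_0>0$ such that, if $k\ge k_0$ and $X_0=\lfloor n/2\rfloor$, then $\E[T_{\rm con}]\ge e^{c\mu}/2$.
\end{enumerate}
\end{theorem}

Consequently, in the range $k_0\le k\le A\log n$, consensus takes polylogarithmic time if and only if
\[
k\ge\frac{\log n-\frac15\log\log n-\log\log\log n}{\log(5/4)}-O(1).
\]
With a source, the answer also depends on the position of $n$ between consecutive powers of $k$.

\begin{theorem}\label{thm:dis}
Consider the minority dynamics with a source. Assume \eqref{eq:H}, and let $n$ be sufficiently large.
\begin{enumerate}[(i)]
\item If the fractional part of $\log_kn$ lies in $[0.1,0.4]$, then the dissemination time is at most $(\log n)^L$, where $L=L(A)$.
\item For every fixed $\varepsilon>0$ there are $\delta,c>0$ with the following property. If $k\ge(1+\varepsilon)\log_{5/4}n$ and $|k^j/n-\log5|\le\delta$ for some integer $j$, then the dissemination time is at least $n^c$.
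\end{enumerate}
\end{theorem}

Part (ii) shows that the extra hypothesis in (i) cannot simply be dropped. It costs few samples, however, and we obtain the threshold announced above.

\begin{corollary}\label{cor}
There is an absolute constant $L$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(i)]
\item If $k\ge\log_{5/4}n+L(\log\log n)^2$, then $\cT(n,k)\le(\log n)^L$.
\item If $B\ge1$ and $k\le\log_{5/4}n-LB\log\log n$, then $\cT(n,k)\ge(\log n)^B$.
\end{enumerate}
\end{corollary}

Our upper bounds hold from every configuration. By restarting, they also hold with probability $1-1/n$ after multiplication by $O(\log n)$.

\subsection{Notation and organization of the paper}

Logarithms are natural unless a base is shown. The letters $c,C,L$ denote positive constants that may change from line to line. Wherever \eqref{eq:H} is assumed, they may depend on $A$. We write $a\asymp b$ if $ca\le b\le Ca$, and $|I|$ for the length of an interval $I$. Put $\logit x=\log(x/(1-x))$, with inverse $x(\xi)=e^\xi/(1+e^\xi)$. The \emph{level} of a state $X$ is $\min(X,n-X)$. Correspondingly, the level of a real number $\xi$ is
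\[
m(\xi):=n\min\big(x(\xi),1-x(\xi)\big).
\]
Note that $\log m$ is $1$-Lipschitz.

Section \ref{sec:strategy} outlines the arguments. Section \ref{sec:pre} contains the binomial estimates and the analysis of the deterministic map behind the minority dynamics. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:end} lists open questions.

\section{Proof Strategies}\label{sec:strategy}

\subsection{General protocols}

The drift of $X_t/n$ is, up to $1/n$, a polynomial of degree at most $k+1$. Hence it has constant sign on some interval that is not too short. This observation is due to D'Archivio and Vacus \cite{DV}. We apply it at distance of order $k^2t$ from unanimity. There the drift must point away from unanimity, since a wrong consensus has to be escaped. A correct consensus can then be reached only by a long jump. The balance of tails in Remark \ref{rmk:heur} shows that no protocol can make such jumps in both directions if $k$ is too small.

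\subsection{Minority dynamics}

In the coordinate $\xi=\logit(X_t/n)$, the chain is a small random perturbation of a map $\Phi$. This map has slope at least $1$ in absolute value outside two windows of width $O(1/k)$, near $x=1/5$ and $x=4/5$. From either window, unanimity can follow on the next day. It suffices to reach unanimity with probability $k^{-O(1)}$ in $k^{O(1)}$ days, since the attempt can be repeated. We do so in three stages.

First, we linearize along a deterministic orbit until the sampling noise has grown into an almost Gaussian spread of size $k^{-O(1)}$. A fraction $k^{-O(1)}$ of any interval is eventually mapped close to a window, and this brings the chain to level $k^{O(1)}$. Second, from such a level we force the chain to follow one chosen orbit, at polynomial cost in $k$, and reach level $O(k/\log k)$. Below that level the integer states are too far apart to follow a prescribed orbit. The noise is then so large, however, that in the third stage we can choose an orbit that avoids these levels until its last step.

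Jumps to unanimity already drive the analysis of \cite{BCPTVZ}, where the samples are so large that such a jump occurs from most states. Distortion bounds and shadowing are classical in one-dimensional dynamics \cite{dMvS}, and Gaussian approximation of weak noise along an orbit appears in \cite{DL}. We prove the versions that we need, with explicit dependence on $k$.

\section{Preliminaries}\label{sec:pre}

\subsection{Estimates for binomial distributions}

Let $Y\sim\Bin(N,p)$ with $0<p<1$. By \cite[Lemma 4.7.1]{Ash}, for integers $0<j<N$ we have $\P(Y=j)\ge e^{-ND(j/N\|p)}/\sqrt{8j(1-j/N)}$, where $D$ is the Kullback--Leibler divergence. Since $D(q\|p)\le(q-p)^2/(p(1-p))$, it follows that
\begin{equation}\label{eq:local}
\P(Y=j)\ge\frac{1}{\sqrt{8\min(j,N-j)}}\exp\left(-\frac{(j-Np)^2}{Np(1-p)}\right).
\end{equation}
We also use the $L^1$ Berry--Esseen theorem \cite{Gol}. For $N$ i.i.d.\ centered variables with variance $s^2$ and third absolute moment $\rho$, the $L^1$ distance between the distribution functions of their standardized sum and of a standard normal is at most $\rho/(s^3\sqrt N)$. Thus, if $Y$ is obtained from a standard normal $Z$ by the quantile transform, then
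\begin{equation}\label{eq:W1}
\E\big|Y-Np-\sqrt{Np(1-p)}\,Z\big|\le1.
\end{equation}

\begin{lemma}\label{lem:square}
Let $Y$ be a sum of independent Bernoulli variables, with mean $y$. For every $a\ge0$,
\[
\E(Y-a)_+^2\le(y-a)_+^2+y\qquad\text{and}\qquad\E(a-Y)_+^2\le(a-y)_+^2+2a.
\]
\end{lemma}

\begin{proof}
The function $v\mapsto v_+^2$ has a $2$-Lipschitz derivative, and $\mathrm{Var}(Y)\le y$. This gives the first bound, and the second when $y\le2a$. If $y>2a$, Chebyshev's inequality gives $\E(a-Y)_+^2\le a^2y/(y-a)^2\le2a$.
\end{proof}

\subsection{Reduction to a one-dimensional map}

In the rest of this section, $k$ exceeds a sufficiently large absolute constant. Let $S\sim\Bin(k,x)$ and $M(x)=\P(S>k/2)+\frac12\P(S=k/2)$. If a fraction $x$ of the agents hold $+$, then under the minority rule an agent adopts $+$ with probability
\[
f(x)=1-u(x),\qquad\text{where}\quad u(x)=(1-x)^k-x^k+M(x).
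\]
We have $f(1-x)=1-f(x)$ and $|f'|\le k$. Conditionally on the past,
\begin{equation}\label{eq:chain}
X_{t+1}\sim s+\Bin\big(n-z,f(X_t/n)\big),
\end{equation}
where $(z,s)=(0,0)$ without a source, $(1,1)$ with a source holding $+$, and $(1,0)$ with a source holding $-$. Define the odd function
\[
\Phi(\xi):=\logit f(x(\xi)),
\]
and write $\Phi^t$ for its $t$-th iterate. With an absolute constant $C_0$ to be fixed in the next proof, set
\[
\xi_c=-\log4+\frac{\log k}{k},\qquad W_-=\Big[\xi_c-\frac{C_0}k,\ \xi_c+\frac{C_0}k\Big],\qquad W_+=-W_-,\qquad W=W_-\cup W_+.
\]
Let $\hW_-$ and $\hW$ be the closed $1/k$-neighborhoods of $W_-$ and $W$.

\begin{lemma}\label{lem:map}
Write $x=x(\xi)$. The following hold with absolute constants.
\begin{enumerate}[(i)]
\item $|\Phi'|\le k$ and $|\Phi''|\le k^2$ everywhere.
\item If $x\le1/10$, then $1+kx/3\le\Phi'(\xi)\le1+2kx$ and $\log k\le\Phi(\xi)-\xi\le\log k+2ke^\xi$.
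\item If $1/10\le x\le1/2$ and $\xi\notin W$, then $|\Phi'(\xi)|\ge c\big(\sqrt k+k(1-2x)\big)$.
\item If $\xi\in\hW_-$, then $u(x)\asymp\mu/n$. Moreover, $u\ge c\mu/n$ on $[0,1/2]$ and $u\le1/2$ on $[1/10,1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). Let $g=g_\pm$ be the update function of the minority rule. Then
\[
\Phi(\xi)=\log\sum_jg(j)\binom kje^{j\xi}-\log\sum_j(1-g(j))\binom kje^{j\xi}.
\]
So $\Phi'$ is a difference of two means, and $\Phi''$ a difference of two variances, of distributions on $\{0,\dots,k\}$.

Part (ii). With $r=\lfloor(k-1)/2\rfloor$, we have the standard formulas
\begin{equation}\label{eq:M}
M'(x)=(2r+1)\binom{2r}{r}(x(1-x))^r,\qquad M(x)\le(4x(1-x))^{k/2}\quad(x\le1/2).
\end{equation}
For $x\le1/10$ we have $4x/(1-x)\le4/9$. Hence $M(x)-x^k$ and its derivative are at most $x^2e^{-ck}(1-x)^k$ in absolute value. Since $1-(1-x)^k\ge x$, we obtain
\[
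\Phi'(\xi)=\frac{x(1-x)f'(x)}{f(x)(1-f(x))}=\frac{kx}{1-(1-x)^k}\big(1+O(xe^{-ck})\big).
\]
The last fraction is $\E[S\mid S\ge1]$. Given $S\ge1$, the position of the first success has a decreasing mass function, so on average at least $(k-1)/2$ trials follow it. The fraction therefore lies between $1+(k-1)x/2$ and $1+kx$, which gives the bounds on $\Phi'$. The bounds on $\Phi$ follow by integration, because $\Phi(\xi)-\xi\to\log k$ as $\xi\to-\infty$.

Part (iii). Write $u=U+M$ with $U(x)=(1-x)^k-x^k$. On $[1/10,1/2]$ we have $-U'\ge kU\ge0$ and $-U'\asymp k(1-x)^k$. By \eqref{eq:M},
\begin{equation}\label{eq:ratio}
\frac{M'(x)}{-U'(x)}\asymp\frac1{\sqrt k}\left(\frac{4x}{1-x}\right)^{k/2}=e^{k(\xi-\xi_c)/2}.
\end{equation}
Fix $C_0\ge1$ so that the left side is at most $1/2$ to the left of $W_-$ and at least $2$ to its right. Then $|u'|\ge(M'-U')/3$ outside $W_-$. The function $M'$ is log-concave, and hence so is $M$. These two facts give, respectively,
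\begin{equation}\label{eq:hazard}
\frac{M'}{M}\ge(\log M')'\ge ck(1-2x)\qquad\text{and}\qquad\frac{M'}{M}\ge\frac{M'(1/2)}{M(1/2)}\ge c\sqrt k.
\end{equation}
The claim follows from $|\Phi'|\ge x(1-x)|u'|/u\ge c\min(k,M'/M)$.

Part (iv). On $\hW_-$, \eqref{eq:ratio} and \eqref{eq:hazard} give $M\le C(1-x)^k$. There we also have
\[
\log(1-x)=\log\frac45-\frac{\log k}{5k}+O\Big(\frac1k\Big),
\]
so $u\asymp(4/5)^kk^{-1/5}$. The remaining claims hold because $u(1/10)<1/2$, $u$ decreases to the left of $W_-$, and $u$ increases to the right of $W_-$ up to $u(1/2)=1/2$.
\end{proof}

We record three consequences. First, $\xi\le\Phi(\xi)\le k$ for $\xi\le0$, so $\Phi$ maps $[-k,k]$ into itself. Second,
\begin{equation}\label{eq:slope}
\log|\Phi'(\xi)|\asymp\log\big(1+ke^{-|\xi|}\big)\qquad\text{for }\xi\notin W.
\end{equation}
In particular, $|\Phi'|>1$ outside $W$. Third, if $\xi\in[-k,k]$ and $\xi,\Phi(\xi),\dots,\Phi^{t-1}(\xi)$ avoid $W$, then
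\begin{equation}\label{eq:expand}
|(\Phi^t)'(\xi)|\ge(5/4)^{\lfloor t/k\rfloor}.
\end{equation}
Indeed, a point $\xi<-\log k$ is mapped into $[\xi+\log k,2]$. So among any $k$ consecutive points of the orbit, one lies in $[-\log k,\log k]$, where $|\Phi'|\ge5/4$ outside $W$.

\subsection{Expansion of intervals}

We first show that a long interval contains preimages of both windows.

\begin{lemma}\label{lem:cover}
Let $W_*\in\{W_-,W_+\}$, and let $I$ be an interval of length $2\log k$ contained in $[-k,0]$ or in $[0,k]$. There are an interval $J\subset I$ with $|J|\ge c/k$ and an integer $j\le k/2$ such that $\Phi^j(J)=W_*$. Moreover, $|\Phi^i(\xi)|\le|\xi|$ and $|(\Phi^i)'(\xi)|\le C$ for all $\xi\in J$ and $i\le j$.
\end{lemma}

\begin{proof}
Since $\Phi$ is odd, we may assume $I\subset[-k,0]$. By Lemma \ref{lem:map}(ii), $\Phi$ is increasing on $(-\infty,-\log9]$, and its image there contains $(-\infty,2]\supset W$. Let $J_i$ be the $i$-th preimage of $W_*$ under this branch. The same lemma shows that $J_i\subset(-\infty,2-i\log k]$ and $|J_i|\le|W_*|$, and that consecutive intervals among $W_*,J_1,J_2,\dots$ are at distance $\log k+O(1)$. Hence $I$ contains some $J_j$ with $1\le j\le k/2$. On $J_j$, the derivatives in question are at most $\prod_{i\ge1}(1+2e^2k^{1-i})\le C$, which also gives $|J_j|\ge c/k$.
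\end{proof}

Next, a short interval either becomes long or meets a window, and it does so with polynomial distortion.

\begin{lemma}\label{lem:stretch}
There is an absolute constant $\kappa\ge1$ with the following property. Let $I\subset[-k,k]$ be an interval with $e^{-k}\le|I|\le1$. Put $I_t=\Phi^t(I)$, and let $\tau$ be the first $t$ for which $I_t\cap W\neq\emptyset$ or $|I_t|\ge10\log k$.
\begin{enumerate}[(i)]
\item We have $\tau\le k^3$, and $|(\Phi^t)'|\le k^\kappa/|I|$ on $I$ for all $t\le\tau$.
\item There are an interval $J\subset I$ with $|J|\ge k^{-\kappa}|I|$ and a time $\tau'<2k^3$ such that $\Phi^{\tau'}(J)\subset\hW$, and $|(\Phi^t)'|\le k^\kappa/|I|$ on $J$ for all $t\le\tau'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). For $t<\tau$, the map $\Phi$ is monotone on $I_t$ and $|I_{t+1}|\ge|I_t|$. The bound $\tau\le k^3$ follows from \eqref{eq:expand}.

Let $t_1$ be the smaller of $\tau$ and the first $t$ with $|I_t|\ge k^{-6}$. For $t<t_1$, Lemma \ref{lem:map}(i) shows that $|\Phi'|$ varies on $I_t$ by a factor of at most $1+k^{-4}$. Hence $|(\Phi^t)'|\le2|I_t|/|I|\le2/|I|$ on $I$ for $t\le t_1$.

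Now let $t_1\le t\le\tau-2$. Take a subinterval $I'\subset I_t$ of length $\min(1,|I_t|)$ that contains a maximizer of $|\Phi'|$. By \eqref{eq:slope}, $\log|\Phi'|$ varies on $I'$ by a bounded factor. Also, $|I'|(\min_{I'}|\Phi'|-1)\le|I_{t+1}|-|I_t|$. Therefore
\[
\log\max_{I_t}|\Phi'|\le C\log\left(1+\frac{|I_{t+1}|-|I_t|}{\min(1,|I_t|)}\right).
\]
The right side is $C\log(|I_{t+1}|/|I_t|)$ if $|I_t|<1$, and at most $C(|I_{t+1}|-|I_t|)$ otherwise. All the lengths involved lie in $[k^{-6},10\log k]$, so the sum over $t$ telescopes to $O(\log k)$. The last step contributes a factor of at most $k$. This proves (i) with some absolute exponent $\kappa_0$.

Part (ii). Suppose that $I_\tau$ meets $W$. Then either $I_\tau\subset\hW$, and we take $J=I$, or $I_\tau\cap\hW$ contains an interval of length $1/k$, and we take its preimage in $I$. If $I_\tau$ does not meet $W$, then $|I_\tau|\ge10\log k$, and we take the preimage of an interval supplied by Lemma \ref{lem:cover}. In each case, (i) gives the claim with $\kappa=\kappa_0+2$.
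\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Sufficient conditions for unanimity}\label{sec:suff}

Throughout this subsection we assume \eqref{eq:H}, take $n$ sufficiently large, and let $X_t$ be any of the three chains in \eqref{eq:chain}. By \emph{unanimity} we mean that all agents other than the source agree. The assumption implies
\[
k/A\le\log n\le k/2\qquad\text{and}\qquad\mu\le C\log k.
\]
Put $m_*=k/\log k$, and call $\xi$ \emph{low} if $m(\xi)<m_*$. By Lemma \ref{lem:map}(iv),
\begin{equation}\label{eq:window}
m(\Phi(\xi))\le C\log k<m_*\qquad\text{for all }\xi\in\hW.
\end{equation}
By Lemma \ref{lem:map}(ii), for every fixed $b$,
\begin{equation}\label{eq:growth}
m(\Phi(\xi))=(1+o(1))\,k\,m(\xi)\qquad\text{whenever }m(\xi)\le k^b.
\end{equation}
The level can drop to a small value only where $\Phi$ is steep or near a window.

\begin{lemma}\label{lem:fall}
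There is $c_1=c_1(A)>0$ with the following property. If $m(\Phi(\xi))<m(\xi)$ and $m(\Phi(\xi))\le\sqrt n$, then $m(\xi)\ge c_1n$, and $|\Phi'|\ge c_1k$ on $[\xi-c_1,\xi+c_1]\setminus W$.
\end{lemma}

\begin{proof}
By symmetry, assume $x=x(\xi)\le1/2$. Since $f(x)\ge x$, the hypotheses force $u(x)\le n^{-1/2}\le e^{-k/(2A)}$. From $u(x)\ge(1-x)^k$ we get $x\ge c$. Then
\[
u(x)\ge\P\big(S=\lfloor k/2\rfloor+1\big)\ge\frac ck\,(4x(1-x))^{k/2}
\]
gives $x\le1/2-c$. Now apply parts (ii) and (iii) of Lemma \ref{lem:map}.
\end{proof}

The next proposition says that the chain can follow a prescribed orbit up to its first low point, provided that the total expansion is polynomial in $k$.

\begin{proposition}\label{prop:follow}
For every $b\ge1$ there is $L=L(A,b)$ with the following property. Let $\xi_i=\Phi^i(\xi_0)$, and suppose that the first low point of this orbit is $\xi_t$, where $1\le t\le2k^3$. Suppose also that $|(\Phi^{t-1})'(\xi_0)|\le k^b$ and $|X_0-nx(\xi_0)|\le1$. Then:
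\begin{enumerate}[(i)]
\item with probability at least $k^{-L}$, the state $X_t$ has level at most $7m_*$;
\item with probability at least $k^{-L}e^{-6m(\xi_t)}$, there is unanimity on day $t$, on the opinion given by the sign of $\xi_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $m_i=m(\xi_i)$, $x_i=x(\xi_i)$ and $a=2b+10$. By \eqref{eq:window}, the points $\xi_0,\dots,\xi_{t-2}$ avoid $W$. So the slopes $|\Phi'|$ at these points are at least $1$, and the product of any subset of them is at most $k^b$.

Call an index $i\le t-1$ \emph{thin} if $m_i\le k^{3a}$. If $i$ is thin and $i-1$ is not, then $|\Phi'(\xi_{i-1})|\ge c_1k$ by Lemma \ref{lem:fall}. This can happen at most $b+1$ times. By \eqref{eq:growth}, a run of consecutive thin indices has length at most $3a+1$. Thus the number of thin indices is bounded. Lemma \ref{lem:fall} also shows that $t-1$ is not thin.

For $1\le i\le t-1$, put $y_i=nf(X_{i-1}/n)$ and define
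\[
E_i=\begin{cases}\{|X_i-nx_i|\le1\},&\text{if }m_i\le k^a;\\[2pt]\{|X_i-y_i|\le m_ik^{-a}\},&\text{if }m_i>k^a.\end{cases}
\]
Let $e_i=|\logit(X_i/n)-\xi_i|$. We claim that on $E_1\cap\dots\cap E_i$,
\begin{equation}\label{eq:err}
e_i\le k^{b+4-a}=k^{-b-6}\qquad\text{if }m_i>k^a.
\end{equation}
To see this, let $h$ be the last index before $i$ with $m_h\le k^a$, or $h=0$ if there is none. By \eqref{eq:growth}, $m_h\ge k^{a-1}/2$, so $e_h\le Ck^{1-a}$. For $h<l\le i$, we have $e_{l-1}\le k^{-6}$ by induction. Lemma \ref{lem:map}(i) and the event $E_l$ then give
\[
e_l\le(1+k^{-4})\,|\Phi'(\xi_{l-1})|\,e_{l-1}+Ck^{-a}.
\]
Iterating at most $2k^3$ times yields $e_i\le Ck^{b+3-a}$, which proves \eqref{eq:err}.

We now bound the probability of $E_i$, given any past that satisfies $E_1,\dots,E_{i-1}$. There are three cases, and in each the conditional variance of $X_i$ is of order $m_i$.
\begin{itemize}
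\item Suppose $m_i>k^a$. Then $|\logit(y_i/n)-\xi_i|\le ke_{i-1}=o(1)$. If $i$ is not thin, $E_i$ fails with probability at most $Ck^{-a}$, by Chebyshev's inequality. If $i$ is thin, $E_i$ has probability at least $k^{-L}$, by \eqref{eq:local}.
\item Suppose $m_i\le k^a<m_{i-1}$. By \eqref{eq:err}, $|\logit(y_i/n)-\xi_i|\le k^{-a/2}$. Hence $|y_i-nx_i|\le C\sqrt{m_i}$, and \eqref{eq:local} gives probability at least $k^{-L}$.
\item Suppose $m_i\le k^a$ and $m_{i-1}\le k^a$. Then $|y_i-nx_i|\le k$, because $|f'|\le k$. Since $\xi_{i-1}$ is not low, \eqref{eq:growth} gives $m_i\ge k^2/(2\log k)$. The exponent in \eqref{eq:local} is therefore $O(\log k)$, and the probability is again at least $k^{-L}$.
\end{itemize}
A factor $k^{-L}$ is lost only at thin indices. So, after increasing $L$, all the events $E_i$ hold with probability at least $k^{-L}$.

On their intersection, $e_{t-1}\le1/k$, and so $\logit f(X_{t-1}/n)$ is within $1$ of $\xi_t$. On day $t$, each updating agent then independently adopts the opinion opposite to the sign of $\xi_t$ with probability at most $3m_t/n$. Markov's inequality gives (i), and $(1-3m_t/n)^n\ge e^{-6m_t}$ gives (ii).
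\end{proof}

From a state of small level, the noise of one day offers a choice of orbits. Fix $b,R\ge1$, and suppose that $X_0=m\in[1,k^b]$. Then $X_1$ has mean and variance $(1+o(1))km$. By \eqref{eq:local}, there is $L=L(b,R)$ such that
\begin{equation}\label{eq:launch}
\P\big(|X_1-nx(\xi)|\le1\big)\ge k^{-L}\qquad\text{whenever}\quad\Big|\xi-\Phi\Big(\logit\frac mn\Big)\Big|\le R\sqrt{\frac{\log k}{km}}.
\end{equation}
Every such $\xi$ has level at least $k/2$, and so is not low.

We now carry out the three stages described in Section \ref{sec:strategy}.

\begin{proposition}\label{prop:gauss}
There is an absolute constant $b_0$ such that, from any state, the chain reaches a level at most $k^{b_0}$ within $4k^3$ days with probability at least $k^{-L}$.
\end{proposition}

\begin{proof}
Let $\kappa$ be as in Lemma \ref{lem:stretch}, and put $a=2\kappa+10$ and $b_0=2a+1$. We may assume that $X_0$ has level greater than $k^{b_0}$. Let $\xi_t=\Phi^t(\logit(X_0/n))$. Write $\sigma(p)=(np(1-p))^{-1/2}$ and $\sigma_t=\sigma(x(\xi_t))$, so that $1\le\sigma_t^2m(\xi_t)\le2$.

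Let $Z_1,Z_2,\dots$ be independent standard normals, and generate step $t+1$ of the chain from $Z_{t+1}$ by the quantile transform. With $p_t=f(X_t/n)$, \eqref{eq:W1} gives
\[
X_{t+1}=np_t+\sqrt{np_t(1-p_t)}\,Z_{t+1}+R_{t+1},\qquad\E|R_{t+1}|\le C.
\]
Define the linearized process and its variance by $G_0=V_0=0$ and
\[
G_{t+1}=\Phi'(\xi_t)G_t+\sigma_{t+1}Z_{t+1},\qquad V_{t+1}=\Phi'(\xi_t)^2V_t+\sigma_{t+1}^2.
\]
Let $t_*$ be the first time with $V_t\ge k^{-2a}$, and note that it is deterministic. If $\xi_t\in W$, then $V_{t+1}\ge1/k$ by \eqref{eq:window}. Together with \eqref{eq:expand} and $V_1\ge1/n$, this shows that $t_*\le k^3+1$.

Let $\mathcal G$ be the event that $|Z_t|\le k$, $|G_t|\le k\sqrt{V_t}$ and $|R_t|\le k^{\kappa+4}$ for all $1\le t\le t_*$. A union bound gives $\P(\mathcal G^c)\le Ck^{-\kappa-1}$. Put $\eta_t=\logit(X_t/n)-\xi_t$. We claim that on $\mathcal G$,
\begin{equation}\label{eq:lin}
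|\eta_t-G_t|\le t\,k^{-\kappa-4}\sqrt{V_t}\qquad\text{for all }t\le t_*\text{ with }V_t\le2k^{2-2a}.
\end{equation}
Suppose that this holds at some $t<t_*$, and that $V_{t+1}\le2k^{2-2a}$. Then $\xi_t\notin W$, so $V_t\le V_{t+1}$. We also have $|\eta_t|\le2k\sqrt{V_t}$. By Lemma \ref{lem:map}(i),
\[
\logit p_t=\xi_{t+1}+\Phi'(\xi_t)\eta_t+O(k^4V_t),\qquad\sigma(p_t)=\sigma_{t+1}\big(1+O(k^2\sqrt{V_t})\big).
\]
Moreover, $\logit(X_{t+1}/n)=\logit p_t+h+O(h^2)$, where
\[
h=\frac{X_{t+1}/n-p_t}{p_t(1-p_t)}=\sigma(p_t)Z_{t+1}+\sigma(p_t)^2R_{t+1}=O(k\sigma_{t+1}).
\]
Combining these estimates gives
\[
\eta_{t+1}-G_{t+1}=\Phi'(\xi_t)(\eta_t-G_t)+O(k^{\kappa+4}V_{t+1}).
\]
The last term is $O(k^{-\kappa-5}\sqrt{V_{t+1}})$, and $|\Phi'(\xi_t)|\sqrt{V_t}\le\sqrt{V_{t+1}}$. This proves \eqref{eq:lin} by induction.

Suppose first that $\sigma_{t_*}\ge k^{-a}$, so that $m(\xi_{t_*})\le2k^{2a}$. By \eqref{eq:lin}, $|\eta_{t_*-1}|\le1/k$ with probability at least $1/2$. On that event, $\logit p_{t_*-1}$ is within $1$ of $\xi_{t_*}$. By Markov's inequality, $X_{t_*}$ then has level at most $k^{b_0}$ with conditional probability at least $1/2$.

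Suppose next that $\sigma_{t_*}<k^{-a}$. Then $k^{-2a}\le V_{t_*}\le2k^{2-2a}$, so \eqref{eq:lin} applies at $t_*$. The interval $I=[\xi_{t_*},\xi_{t_*}+\sqrt{V_{t_*}}]$ lies in $[-k,k]$ and contains no low point. Let $J\subset I$ be given by Lemma \ref{lem:stretch}(ii). The Gaussian variable $\xi_{t_*}+G_{t_*}$ lies in the middle third of $J$ with probability at least $ck^{-\kappa}$, which is much larger than $\P(\mathcal G^c)$. The error in \eqref{eq:lin} is less than $|J|/3$. Hence $\logit(X_{t_*}/n)\in J$ with probability at least $ck^{-\kappa}$.

By \eqref{eq:window}, the orbit of any point of $J$ reaches a low point within $2k^3$ steps. Before it does so, its derivative is at most $k^{\kappa+a}$. Proposition \ref{prop:follow}(i) completes the proof.
\end{proof}

\begin{proposition}\label{prop:unan}
From any state, the chain reaches unanimity within $10k^3$ days with probability at least $k^{-L}$.
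\end{proposition}

\begin{proof}
By Proposition \ref{prop:gauss}, we may start from a level $m\le k^{b_0}$. Level $0$ is unanimous, so by symmetry assume $X_0=m\ge1$. Apply Lemma \ref{lem:stretch}(ii) to the interval of length $(km)^{-1/2}$ centered at $\Phi(\logit(m/n))$, and choose any point of $J$. By \eqref{eq:launch} and Proposition \ref{prop:follow}(i), the chain reaches a level at most $7m_*$ within $2k^3+1$ days with probability at least $k^{-L}$.

It remains to treat $X_0=m\in[1,7m_*]$. Let $I$ be the interval centered at $\Phi(\logit(m/n))$ with
\[
|I|=\frac{10\log k}{c_1k},
\]
where $c_1$ is from Lemma \ref{lem:fall}. Since $\sqrt{\log k/(km)}\ge\log k/(3k)$, the estimate \eqref{eq:launch} applies to every point of $I$, with $R$ depending only on $A$. Define $I_t$ and $\tau$ as in Lemma \ref{lem:stretch}.

We claim that none of $I_0,\dots,I_{\tau-1}$ contains a low point. Otherwise, let $I_t$ be the first that does, so that $1\le t<\tau$. The interval $I_{t-1}$ avoids $W$, has length at least $|I|$, and contains a point to which Lemma \ref{lem:fall} applies. Hence $|I_t|\ge c_1k|I|=10\log k$, contradicting $t<\tau$.

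We now choose $\xi_0\in I$ so that the first low point of its orbit has level at most $C\log k$.
\begin{itemize}
\item If $I_\tau$ meets $W$, choose $\xi_0$ with $\Phi^\tau(\xi_0)\in W$, and use \eqref{eq:window}.
\item If $I_\tau$ contains a point of level at most $1$, let $\xi_0$ be a preimage of that point.
\item Otherwise $|I_\tau|\ge10\log k$, and the low points of $I_\tau$ form at most two end segments, each of length at most $\log k$. The rest of $I_\tau$ contains an interval of length $2\log k$ on one side of $0$. By Lemma \ref{lem:cover}, this interval contains a point whose orbit reaches $W$ without becoming low. Let $\xi_0$ be a preimage of that point, and use \eqref{eq:window}.
\end{itemize}
In every case, Lemmas \ref{lem:cover} and \ref{lem:stretch}(i) show that the first low point comes within $2k^3$ steps, and that the derivative before it is at most $k^{\kappa+2}$. We conclude by \eqref{eq:launch} and Proposition \ref{prop:follow}(ii).
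\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We may assume that $t$ is an integer, and necessarily $t\ge1$. We must have $g_-(0)=0$ and $g_+(k)=1$, since otherwise $T_{\rm dis}=\infty$ almost surely for one opinion of the source. Put $K=k+1$ and $B_j(x)=\binom Kjx^j(1-x)^{K-j}$. With $S\sim\Bin(k,x)$, define
\[
F(x):=x\,\E g_+(S)+(1-x)\,\E g_-(S)=\sum_{j=0}^K\gamma_jB_j(x),\qquad\gamma_j=\frac{j\,g_+(j-1)+(K-j)\,g_-(j)}K.
\]
Here $\gamma_j\in[0,1]$, $\gamma_0=0$ and $\gamma_K=1$. Given $X_i=nx$, the next state is a sum of independent Bernoulli variables whose mean is within $1$ of $nF(x)$. Since $\gamma_0=0$,
\begin{equation}\label{eq:mono}
\frac{F(x)}{x(1-x)^k}=\sum_{j=1}^K\gamma_j\binom Kj\Big(\frac x{1-x}\Big)^{j-1}\quad\text{is nondecreasing on }(0,1).
\end{equation}
In particular, $F$ is nondecreasing on $[0,1/K]$.

Let $D=20K^2t$ and $\varepsilon=2D/n$. It suffices to derive a contradiction from
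\begin{equation}\label{eq:contra}
\varepsilon<\frac{(4/5)^K}{4(K+1)}.
\end{equation}
The polynomial $F(x)-x$ vanishes at $0$ and $1$, so it is either identically zero or has at most $K-2$ other roots. Hence there is an interval $[\alpha,\beta]\subset[\varepsilon/2,\varepsilon]\subset[0,1/K]$ with $n(\beta-\alpha)=D/K$ on which it does not change sign.

\emph{Step 1: $F(x)\ge x$ on $[\alpha,\beta]$.} Otherwise $F(x)\le x$ there, and so $F(x)\le\max(x,\alpha)$ for all $x\le\beta$. Let the source hold $+$, let $X_0=1$, and put $\psi_i=(X_i-n\alpha)_+^2$. As long as $X_i\le n\beta$, Lemma \ref{lem:square} gives
\[
\E[\psi_{i+1}\mid X_i]\le(\sqrt{\psi_i}+1)^2+2D+1\le\psi_i+5D.
\]
We have $\psi_0=0$. By optional stopping, the chain exceeds $n\beta$ by day $t$ with probability at most $5Dt/(D/K)^2=1/4$. This contradicts the hypothesis of the theorem.

\emph{Step 2: $F(x_-)<\beta$ for some $x_-\in[\beta,1]$.} Otherwise $F(x)\ge\min(x,\beta)$ for all $x\ge\alpha$. Let the source hold $-$, let $X_0=n-1$, and put $\psi_i=(n\beta-X_i)_+^2$. As long as $X_i\ge n\alpha$, Lemma \ref{lem:square} gives
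\[
\E[\psi_{i+1}\mid X_i]\le(\sqrt{\psi_i}+1)^2+4D\le\psi_i+6D.
\]
So the chain falls below $n\alpha$ by day $t$ with probability at most $3/10$, which is again a contradiction.

\emph{Step 3: balancing the tails.} Since $F(\beta)\ge\beta$ and $F$ is nondecreasing on $[0,1/K]$, we have $x_->1/K$. By \eqref{eq:mono},
\[
F(x_-)\ge x_-(1-x_-)^k\ge(1-x_-)^K/K.
\]
Also $F(x_-)\ge x_-^K$, because $\gamma_K=1$. As $F(x_-)<\varepsilon$, \eqref{eq:contra} forces $x_-\in[1/5,4/5]$. Exchanging the two opinions and repeating the argument, we find $x_+\in[1/5,4/5]$ with $1-F(x_+)<\varepsilon$.

Let $j=\lfloor K/2\rfloor$. For $x\in[1/5,4/5]$ we have $x^j(1-x)^{K-j}\ge\frac12(2/5)^K$, and $\binom Kj\ge2^K/(K+1)$. Therefore
\[
2\varepsilon>F(x_-)+1-F(x_+)\ge\gamma_jB_j(x_-)+(1-\gamma_j)B_j(x_+)\ge\frac{(4/5)^K}{2(K+1)}.
\]
This contradicts \eqref{eq:contra}. \qed

\subsection{Proof of Theorem \ref{thm:con}}

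Part (i). Without a source, unanimity is consensus. Proposition \ref{prop:unan} and the Markov property give $\E[T_{\rm con}]\le10k^{L+3}$.

Part (ii). Let $\mu_0=n\min_{[0,1/2]}u$. By Lemma \ref{lem:map}(iv), $\mu_0\asymp\mu$, and $\mu_0\le n/4$ if $k_0$ is large. By parts (ii) and (iv) of the same lemma, $f(x)\ge\min(2x,1/4)$ for $x\le1/2$. So if $X_t$ has level at least $\mu_0/2$, both $X_{t+1}$ and $n-X_{t+1}$ have conditional mean at least $\mu_0$. By Chernoff's inequality, the level drops below $\mu_0/2$ on that day with probability at most $2e^{-\mu_0/8}$. Hence $\E[T_{\rm con}]\ge e^{\mu_0/8}/2$. \qed

\subsection{Proofs of Theorem \ref{thm:dis} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:dis}]
By symmetry, let the source hold $+$. The unanimous states are then $1$ and $n$, and the state $n$ is absorbing.

Part (i). By Proposition \ref{prop:unan} and the Markov property, it suffices to show that from $X_0=1$ the chain reaches $n$ within $2k^3+1$ days with probability at least $k^{-L}$. Write $\log_kn=j+\theta$, with $j$ an integer and $\theta\in[0.1,0.4]$. Let $I$ be the interval of length $k^{-1/2}$ centered at $\Phi(\logit(1/n))=\log(k/n)+o(1)$, and put $I_i=\Phi^i(I)$.

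By Lemma \ref{lem:map}(ii) and induction, for $i\le j-1$ the interval $I_i$ lies within distance $1$ of $\log(k^{i+1}/n)$. Indeed, the errors $2ke^\xi$ grow geometrically along the orbit, and their sum is $O(k^{-\theta})$. For the same reason, $1\le(\Phi^{j-1})'\le C$ on $I$. Thus $I_{j-1}$ has length at least $k^{-1/2}$, and $x(\xi)\asymp k^{-\theta}$ on it. One more application of Lemma \ref{lem:map}(ii) gives
\[
|I_j|\ge ck^{1/2-\theta}\ge2\log k,\qquad I_j\subset[0,Ck^{0.9}].
\]
Since $\log n\ge k/A$, none of $I_0,\dots,I_j$ contains a low point. By Lemma \ref{lem:cover}, some $\xi_0\in I$ has an orbit that reaches $W_-$ within $k$ steps, with derivative at most $Ck$ and without becoming low. The next point of this orbit is positive and has level at most $C\log k$. The claim follows from \eqref{eq:launch} and Proposition \ref{prop:follow}(ii).

Part (ii). Start from $X_0=1$, and let $\delta$ be a small constant. Note that $f(x)=kx(1+O(kx))$ for $x\le1/k$. Consider the event that
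\[
\Big|\frac{X_i}{kX_{i-1}}-1\Big|\le\delta2^{-i}+\frac{CkX_{i-1}}n\qquad\text{for }1\le i\le j-1.
\]
As long as these inequalities hold, $X_i=(1+O(\delta))k^i$. By Chernoff's inequality, the event therefore fails with probability at most $\sum_{i\ge1}2\exp(-c\delta^2(k/4)^i)\le n^{-c'}$, where $c'=c'(\delta)>0$.

On this event, $kX_{j-1}/n=\log5+O(\delta)$, and hence $f(X_{j-1}/n)=4/5+O(\delta)$. So $x:=X_j/n=4/5+O(\delta)$, except with probability exponentially small in $n$. By \eqref{eq:M}, if $\delta$ is small in terms of $\varepsilon$, then
\[
nf(x)\le n\big(x^k+(4x(1-x))^{k/2}\big)\le2n\big(4/5+O(\delta)\big)^k\le n^{-\varepsilon/2}.
\]
Thus, with probability at least $1-n^{-c}$ for some $c=c(\varepsilon)>0$, the chain returns to $1$ on day $j+1$ without visiting $n$. The Markov property gives $\E[T_{\rm dis}]\ge n^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $k\asymp\log n$, increasing $k$ by one decreases $\log_kn$ by an amount of order $(\log\log n)^{-2}$. Hence some integer $k'$ between $\log_{5/4}n$ and $\log_{5/4}n+L(\log\log n)^2$ has the fractional part of $\log_{k'}n$ in $[0.1,0.4]$. It satisfies \eqref{eq:H} with $A=5$. Part (i) follows from Theorem \ref{thm:dis}(i) and the monotonicity of $\cT$.

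By Markov's inequality and Theorem \ref{thm:lower}, $\cT(n,k)\ge n(4/5)^k/(400(k+2)^3)$. This gives (ii).
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have shown that memoryless bit dissemination in polylogarithmic time becomes possible at $(1+o(1))\log_{5/4}n\approx4.48\log n$ samples, and that the minority dynamics attains this threshold. Several questions remain.

First, we have not optimized the exponent $L$ in the running time. The proof follows a single route to unanimity, and ignores the many others. It would be interesting to find the true order of the convergence time for $k=(1+\varepsilon)\log_{5/4}n$.

Second, for $k=\rho\log_{5/4}n$ with $0<\rho<1$, Theorem \ref{thm:lower} gives $\cT(n,k)\ge n^{1-\rho-o(1)}$. We expect equality, attained by a rule that behaves almost like the voter model on nearly unanimous samples, but we have not proved this.

Third, our upper bounds for the minority dynamics assume $k=O(\log n)$. Larger samples can always be thinned, so this does not affect Corollary \ref{cor}. The behavior of the unmodified rule for $\log n\ll k\ll\sqrt{n\log n}$ is not determined here. In view of Theorem \ref{thm:dis}(ii), one should not expect its dissemination time to be monotone in $k$.

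\end{document}
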